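\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}

\begin{document}

\title[Extendibility of a map induced by the Bers isomorphism]
{On the exact set of extendibility of a map induced by the Bers isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a closed Riemann surface of genus at least two, and let $\dot S$ be $S$ with one puncture. Miyachi and Nogi extended the map $\varphi\circ r:T(S)\times U\to T(\dot S)$ induced by the Bers isomorphism $\varphi$ to $T(S)\times\A$, where $\A\subset\partial U$ is the set of filling points.

We determine all points of $\overline{T(S)}\times\partial U$ to which this map extends continuously. They form the set $\overline{T(S)}\times\B$ for an explicit set $\B\supsetneq\A$. On $\B$ the convergence is uniform over all of $T(S)$, and off $\B$ even radial limits do not exist. We also determine where $\varphi$ itself extends over totally degenerate groups, and show that over every boundary group it extends to almost every limit point.
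\end{abstract}

\maketitle

\section{Introduction}

\subsection{Teichm\"uller space and the Bers embedding}
Let $S=U/G$ be a closed Riemann surface of genus at least two, where $U$ is the upper half-plane, and let $\pi:U\to S$ be the projection. Fix $z_0\in U$ and put $\hat z_0=\pi(z_0)$ and $\dot S=S\setminus\{\hat z_0\}$. We regard the Teichm\"uller spaces $T(S)$ and $T(\dot S)$ as bounded domains by the Bers embedding \cite{bers70}. Their base points are $p_0$ and $q_0$, and their closures are $\overline{T(S)}$ and $\overline{T(\dot S)}$.

A point $\phi\in\overline{T(S)}$ is the Schwarzian derivative of a univalent map $w^\phi$ on the lower half-plane $L$, normalized by $w^\phi(z)=(z+i)^{-1}+O(|z+i|)$. This map conjugates $G$ to a Kleinian group $\rho_\phi(G)$ with limit set $\Lambda_\phi=\partial w^\phi(L)$. We call $\phi$ \emph{totally degenerate} if $w^\phi(L)=\hat{\mathbb C}\setminus\Lambda_\phi$. By Mj \cite{mj1,mj3}, $w^\phi$ always has continuous boundary values
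$$
\iota_\phi:\partial U\to\Lambda_\phi,
$$
the \emph{Cannon--Thurston map}.

\subsection{Bers fiber space}
For $p\in T(S)$, let $\Omega_p$ be the component of $\hat{\mathbb C}\setminus\Lambda_p$ other than $w^p(L)$. The \emph{Bers fiber space} is
$$
F(S)=\{(p,\zeta)\mid p\in T(S),\ \zeta\in\Omega_p\}\subset\overline{T(S)}\times\hat{\mathbb C}.
$$
Puncturing $\Omega_p/\rho_p(G)$ at the image of $\zeta$ gives the \emph{Bers isomorphism} $\varphi:F(S)\to T(\dot S)$, which is biholomorphic \cite{bers73}. Let $h_p:U\to\Omega_p$ be the equivariant lift of the Teichm\"uller map. As in \cite{mn}, define the homeomorphism
$$
r:T(S)\times U\to F(S),\qquad r(p,z)=(p,h_p(z)).
$$
Our normalization of $w^p$ differs from that of \cite{mn}, but $\varphi\circ r$ is the same map.

\subsection{Main theorem}
Zhang \cite{zhang} showed that $\varphi$ does not extend continuously to the whole closure of $F(S)$. Miyachi and Nogi \cite{mn} asked to which boundary points it does extend. Using the work of Leininger, Mj and Schleimer \cite{lms} on the curve complex, they extended $\varphi\circ r$ to $T(S)\times\A$, where $\A$ is the set of points filling $S$. We shall find the largest possible set.

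By a \emph{ray to} $x\in\partial U$ we mean the projection to $S$ of a geodesic ray ending at $x$. It is \emph{simple} if it does not cross itself. Let $\D(x)$ be the set of simple closed geodesics that a ray to $x$ crosses only finitely many times. This set does not depend on the ray, and $\A=\{x\mid\D(x)=\emptyset\}$. Let $\B$ be the set of all $x\in\partial U$ satisfying the following two conditions.
\begin{itemize}
\item[(B1)] No two members of $\D(x)$ cross.
\item[(B2)] There is no open pair of pants $V\subset S$ with geodesic boundary such that some simple ray to $x$ starts in $V$ and is eventually disjoint from $V$.
\end{itemize}
Condition (B1) says that the complement of the subsurface filled by $x$ consists of pairs of pants and annuli. Condition (B2) removes certain endpoints of leaves of laminations. For instance, take a lamination filling the connected complement of a pair of pants in genus three. The tips of its crown regions satisfy (B1) but not (B2).

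\medskip
\noindent{\bf Theorem \ref{main}.}
{\it Let $x\in\partial U$.
\begin{itemize}
\item[(1)] If $x\in\B$, there is $Q(x)\in\partial T(\dot S)$ such that $\varphi\circ r(p,z)\to Q(x)$ as $z\to x$, uniformly in $p\in T(S)$.
\item[(2)] If $x\notin\B$, then $\varphi\circ r$ has no limit at $(\phi,x)$ for any $\phi\in\overline{T(S)}$. Moreover, for no $p\in T(S)$ does $\varphi\circ r(p,\cdot)$ have a limit along a path ending at $x$.
\end{itemize}
Thus the set of points of $\overline{T(S)}\times\partial U$ to which $\varphi\circ r$ extends continuously is exactly $\overline{T(S)}\times\B$.}
\medskip

The set $\B$ contains $\A$, and $\B\setminus\A$ is dense and has the same Hausdorff dimension as $\partial U\setminus\A$ (see \S\ref{size}). For the Bers isomorphism itself we obtain the following.

\medskip
\noindent{\bf Theorem \ref{second}.}
{\it Let $\phi\in\overline{T(S)}$ and $\zeta\in\Lambda_\phi$.
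\begin{itemize}
\item[(1)] If $\varphi$ has a limit at $(\phi,\zeta)$, then $\iota_\phi^{-1}(\zeta)\subset\B$.
\item[(2)] The converse holds if $\phi$ lies in $T(S)$ or is totally degenerate.
\item[(3)] For every $\phi$, the limit exists if $\zeta=\iota_\phi(x)$ and a ray to $x$ is dense in the unit tangent bundle of $S$. This is the case for almost every $x$.
\end{itemize}}
\medskip

For $\phi$ as in (2), the boundary points of $F(S)$ over $\phi$ are precisely the points $(\phi,\zeta)$ with $\zeta\in\Lambda_\phi$, so the answer there is complete. For the other boundary groups it is not: we do not prove the converse of (1), and we do not treat points in non-invariant components of the region of discontinuity.

The proofs run as follows. Theorems of McShane \cite{mcshane} and of Mann and Wolff \cite{mw} show that each $x$, with countably many exceptions, corresponds to a single simple geodesic ray coming out of the cusp of $\dot S$. This ray accumulates on a lamination $\lambda_x$. For $x\in\B$ we show that $\lambda_x$ leaves only pairs of pants, and that it is an ending lamination of every limit group. Identifying the limit by bounded-length curves and the Ending Lamination Theorem is the method of \cite{mn}. The circle of rays replaces the boundary maps of \cite{lms} and of G\"ultepe, Leininger and Pho-On \cite{glp}.

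For $x\notin\B$ we find a curve that becomes arbitrarily short along some conical approaches to $x$, but not along another. The twisting used here goes back to Kerckhoff and Thurston \cite{kt}, and the sequences used for (B2) are modelled on those of Brock \cite{brock}. Tips of crown regions also appear as exceptional points in \cite{ms,mo}.

\section{Curve complexes and Kleinian groups}

\subsection{Mapping classes}
The mapping class group $\Mod(\dot S)$ acts on $G$ by automorphisms, and hence on $\partial U$. We identify $G$ with the subgroup of point-pushing classes, which act as inner automorphisms. Then (see \cite{bers73})
\begin{equation}\label{equiv}
\varphi(p,\rho_p(g)\zeta)=g\,\varphi(p,\zeta),\qquad
\varphi\circ r(p,gz)=g\,\varphi\circ r(p,z)\qquad(g\in G).
\end{equation}
Moving $z_0$ by an isotopy respects these actions, so in topological arguments we may put the puncture where we like.

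A \emph{curve} on $\dot S$ is an essential, non-peripheral simple closed curve. The $G$-orbit of a curve is infinite \cite{kls}. An \emph{arc} is an oriented simple geodesic of $\dot S$ with both ends in the cusp. An arc $a$ is a simple loop at $\hat z_0$ and so defines $[a]\in G$. We call these elements \emph{simple}. They are the primitive elements whose axes project to simple closed geodesics. As a mapping class, $[a]$ is a product $T_cT_{c'}^{-1}$ of Dehn twists, where $c$ and $c'$ bound the punctured annulus containing $a$.

For each $q\in T(\dot S)$ choose a pants decomposition $P(q)$ whose lengths in $q$ are at most the Bers constant. The pair of pants containing the cusp contains one arc, up to orientation. We denote it by $a(q)$.

\subsection{Subsurface projections}
For an essential subsurface $Y\subset\dot S$ other than a pair of pants, let $\mathcal C(Y)$ be its curve complex, which is Gromov hyperbolic \cite{mm1,mm2}. Let $\pi_Y(q)\subset\mathcal C(Y)$ be the projection of the shortest curves of $q$ that cut $Y$. Put $d_Y(q,q')=\operatorname{diam}(\pi_Y(q)\cup\pi_Y(q'))$, and similarly when $q'$ is a curve cutting $Y$. For fixed $q$ and $q'$, these numbers are bounded independently of $Y$.

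Let $\lambda$ be a compact minimal geodesic lamination that is not a closed geodesic. Its \emph{support} $Z$ is the smallest open subsurface with geodesic boundary containing it. By Klarreich \cite{klarreich}, $\lambda$ is a point of $\partial_\infty\mathcal C(Z)$.

\begin{thm}[Brock, Bromberg, Canary and Minsky \cite{bbcm2}, Theorem 1.1 and the remark after it]\label{ends}
If every Hausdorff limit of $P(q_m)$ contains $\lambda$, then $\pi_Z(q_m)\to\lambda$. If $\pi_Z(q_m)\to\lambda$, then $\lambda$ is an ending lamination of every accumulation point of $\{q_m\}$ in $\overline{T(\dot S)}$.
\end{thm}

Call $\lambda$ \emph{rigid} if every component of $\dot S\setminus\overline Z$ is a pair of pants, the cusp counting as a boundary component. A point of $\overline{T(\dot S)}$ with this ending lamination then has all its end invariants prescribed: the fixed structure on the bottom, and $\lambda$, the parabolic curves $\partial Z$ and thrice-punctured spheres on the top. By the Ending Lamination Theorem \cite{bcm} there is only one such point $Q_\lambda$. Since $\overline{T(\dot S)}$ is compact,
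\begin{equation}\label{rigid}
\lambda\text{ rigid and }\pi_Z(q_m)\to\lambda\quad\Longrightarrow\quad q_m\to Q_\lambda .
\end{equation}

\begin{thm}[Rafi \cite{rafi}, Theorem 6.1]\label{shadow}
The image under $\pi_Z$ of a Teichm\"uller geodesic is an unparametrized quasi-geodesic, with constants depending only on the topology of $\dot S$.
\end{thm}

For a curve $c$, let $D_c(q,q')=\sup_Y d_Y(q,q')$, where $Y$ runs over the subsurfaces having $c$ as a boundary curve, including the annulus around $c$. Put
$$
M_c(q)=\max\{D_c(q,q_0),\,1/\ell_q(c)\},\qquad \|f\|_c=D_c(fq_0,q_0)\quad(f\in\Mod(\dot S)),
$$
where $\ell_q$ is hyperbolic length on $q$. The triangle inequality gives
\begin{equation}\label{tri}
|M_c(fq)-M_{f^{-1}c}(q)|\le\|f\|_c .
\end{equation}
It also shows that $\|\cdot\|_c$ is symmetric and subadditive on the stabilizer of $c$. A curve $e$ crossing $c$ cuts every $Y$ in the supremum. Therefore
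\begin{equation}\label{fix}
fc=c,\ fe=e\quad\Longrightarrow\quad\|f\|_c\le2\sup_Y d_Y(q_0,e)<\infty .
\end{equation}

For $Q\in\overline{T(\dot S)}$, let $\ell_{N(Q)}(c)$ be the length of $c$ in the hyperbolic $3$-manifold $N(Q)$ of $Q$. It is continuous in $Q$, and for each $Q$ it vanishes for only finitely many curves.

\begin{thm}[Length Bound Theorem \cite{bcm}, in the form of \cite{bbcm1}, Theorem 2.2]\label{length}
For a sequence $q_m\in T(\dot S)$, we have $\ell_{N(q_m)}(c)\to0$ if and only if $M_c(q_m)\to\infty$.
\end{thm}

\subsection{Cannon--Thurston maps}
The next results are used only in \S5.

\begin{thm}\label{ct}
Let $p_m\in T(S)$ converge to $\phi\in\overline{T(S)}$.
\begin{itemize}
\item[(1)] {\rm(Mj \cite{mj2,mj3}.)} A fiber of $\iota_\phi$ with more than one point either contains a fixed point of a simple element, or consists of the endpoints of a leaf, or of the vertices of a finite complementary polygon, of the lift of an ending lamination.
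\item[(2)] {\rm(Mj and Series \cite{ms}; Mj \cite[Theorem 5.11]{mj4}.)} If $\rho_{p_m}\to\rho_\phi$ strongly, then $\iota_{p_m}\to\iota_\phi$ uniformly.
\item[(3)] {\rm(Mj and Ohshika \cite[Theorems 1.2 and 1.4]{mo}.)} Along a subsequence, $\iota_{p_m}\to\iota_\phi$ pointwise outside a countable set.
\end{itemize}
\end{thm}

\section{McShane's work, and Mann and Wolff's work}

\subsection{The circle of rays}
Let $\R$ be the circle of all geodesics of $\dot S$ that come out of the cusp. It contains the arcs, and $\Mod(\dot S)$ acts on it by orientation-preserving homeomorphisms (see Bowditch and Sakuma \cite{bs}).

\begin{thm}[McShane \cite{mcshane}; see also \cite{gr}]\label{gaps}
The simple members of $\R$ other than the arcs form a Cantor set $K$. Each gap of $K$ contains exactly one arc. A member of $K$ that is not an endpoint of a gap accumulates on a minimal lamination that is not a closed geodesic.
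\end{thm}

\begin{thm}[Mann and Wolff \cite{mw}]\label{circle}
An orientation-preserving action of $\Mod(\dot S)$ on a circle either factors through a finite group or is semi-conjugate to the action on $\partial U$. The latter means that there is an equivariant bijection between two orbits that preserves or reverses the cyclic order.
\end{thm}

\subsection{Definition of $\lambda_x$}

\begin{lem}\label{kappa}
There is a continuous equivariant map $\kappa:\R\to\partial U$ with the following properties.
\begin{itemize}
\item[(1)] For an arc $a$ and its reverse $\bar a$, the points $\kappa(a)$ and $\kappa(\bar a)$ are the two fixed points of $[a]$.
\item[(2)] If $x$ is not fixed by a simple element, then $\kappa^{-1}(x)$ is a single simple ray $\sigma_x$. It accumulates on a minimal lamination $\lambda_x$ that is not a closed geodesic.
\end{itemize}
\end{lem}

\begin{proof}
Arcs have infinite orbits, so the second alternative of Theorem \ref{circle} holds for $\R$. Orbits in $\partial U$ are dense. Hence the bijection extends to a continuous, monotone, equivariant surjection $\kappa$. The set $\kappa(K)$ is closed and invariant, so it equals $\partial U$. By monotonicity, $\kappa$ is constant on the closure of each gap.

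The mapping class $[a]$ fixes $a$ and $\bar a$, so it fixes $\kappa(a)$ and $\kappa(\bar a)$. If these points were equal, $\kappa$ would be constant on an interval from $a$ to $\bar a$. This interval contains infinitely many arcs $a'$. Each $[a']$ would share a fixed point with $[a]$, so that $[a']=[a]^{\pm1}$. This is impossible, because homotopic simple based loops are isotopic \cite{epstein}. This proves (1).

In (2), the set $\kappa^{-1}(x)$ is connected and misses the closure of every gap. So it is one point of $K$ that is not an endpoint of a gap, and Theorem \ref{gaps} applies.
\end{proof}

The complement of a simple closed geodesic of $S$ contains two crossing ones. Hence (B1) fails at the fixed points of simple elements, and $\lambda_x$ is defined for all $x\in\B$.

\subsection{The set $\B$}
We need a way to close up simple rays.

\begin{lem}\label{closing}
Let $X$ be a compact hyperbolic surface with geodesic boundary. Let $\sigma$ be a simple geodesic ray in $X$ that starts at $o\in\partial X$ and is not asymptotic to a closed geodesic. Then there are $t_n\to\infty$ and paths $\tau_n$ of bounded length such that each $\sigma[0,t_n]\cdot\tau_n$ is a simple loop at $o$.
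\end{lem}

\begin{proof}
The ray accumulates on a minimal lamination $\mu$ without closed leaves, and it runs out a spike of the component of $X\setminus\mu$ containing $o$. Start from $o$ and follow one side of $\sigma$ into this spike. Then turn, cross a boundary leaf transversally at a point $s$, and stop just beyond $s$. We get a simple path $\tau$ that does not meet $\sigma$ again before $s$.

Since $\sigma$ accumulates at $s$, the set $\sigma\cap\tau$ accumulates at $s$ from beyond. So there are times $t_n\to\infty$ at which $\sigma$ meets $\tau$ nearer to $s$ than at any earlier positive time. Let $\tau_n$ run back along $\tau$ from $\sigma(t_n)$ to $o$.
\end{proof}

\begin{lem}\label{inside}
If $x\in\B$, then $\lambda_x$ is rigid.
\end{lem}

\begin{proof}
Let $Z$ be the support of $\lambda_x$. Suppose that a component $V$ of $\dot S\setminus\overline Z$ is not a pair of pants. The ray $\sigma_x$ is simple, so it stays in the component of $\dot S\setminus\lambda_x$ that contains the cusp.

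Assume first that $V$ does not contain the cusp. Then $\sigma_x$ misses $V$. Take two crossing curves in $V$. Their images in $S$ also cross, since $V$ is essential in $S$. Let $c$ be either curve and let $\alpha$ be the geodesic of $S$ homotopic to it. The twist $T_c$ fixes $\sigma_x$, so it fixes $x$. On $\partial U$ it acts as the lift of $T_\alpha$ that fixes one component $R$ of $U\setminus\pi^{-1}(\alpha)$. This lift is an earthquake, and its only fixed points on $\partial U$ are those in $\overline R$. Hence $\alpha\in\D(x)$. This holds for both curves, contradicting (B1).

Assume next that $V$ contains the cusp. Then $V'=V\cup\{\hat z_0\}$ has negative Euler characteristic. The ray $\sigma_x$ leaves $V$ at a point $o$ of a boundary curve $b$, enters a crown region of $\lambda_x$, and stays in $Z$. Apply Lemma \ref{closing} to its tail, in the metric completion of $Z$. Joining the resulting loops to the cusp along the initial segment of $\sigma_x$ gives arcs $a_n$.

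A lift of $a_n$ follows a lift of $\sigma_x$ for a time tending to infinity, and then reaches a horoball within bounded distance. Hence $a_n\to\sigma_x$ in $\R$, and $\kappa(a_n)\to x$. By Lemma \ref{kappa}(1), for suitable signs the attracting fixed points of $g_n=[a_n]^{\pm1}$ tend to $x$. The $g_n$ leave every finite set, since no simple element fixes $x$. Therefore $g_nw\to x$ for every $w\in U$.

All components of $S\setminus\partial Z$ have negative Euler characteristic. So after an isotopy of $S$ we may assume that $\partial Z$ is geodesic in $S$. For a suitable lift $w$ of $o$, the segments $[w,g_nw]$ project to geodesic loops in $\overline Z$ homotopic to simple loops based at the boundary point $o$. These geodesic loops do not cross themselves, because their lifts are chords with unlinked endpoints in the convex universal cover of the completion of $Z$.

In the limit, $[w,x)$ projects to a simple ray in $\overline Z$. It is transverse to $b$, since no simple element fixes $x$. Prolong it slightly backwards into a pair of pants of $V'$ adjacent to $b$. The prolonged ray contradicts (B2).
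\end{proof}

We say that $g_n\in G$ \emph{tends to $x$ conically} if $g_nz_0\to x$ within bounded distance of a geodesic ray. The same then holds for $g_nz$, for every $z\in U$.

\begin{lem}\label{outside}
If $x\notin\B$, there are a curve $c$ on $\dot S$ and elements $g_n\in G$ tending to $x$ conically such that $g_nc=c$ and $\sup_n\|g_n\|_c<\infty$.
\end{lem}

\begin{proof}
Suppose that (B1) fails, and let $\alpha,\beta\in\D(x)$ cross. A geodesic ray ending at $x$ eventually lies in one component $R$ of $U\setminus\pi^{-1}(\alpha\cup\beta)$. The stabilizer of $R$ acts cocompactly on the closure of $R$ in $U$, so it contains a sequence $g_n$ tending to $x$ conically. Put $z_0$ in $R$. Then $\alpha$ and $\beta$ are crossing curves $c$ and $e$ on $\dot S$. The class $g_n$ pushes the puncture along a loop disjoint from both, so it fixes both. Now use \eqref{fix}.

Suppose that (B1) holds and (B2) fails, for a pair of pants $V$ and a simple ray $\sigma$. By (B1), $\sigma$ is not asymptotic to a closed geodesic. It leaves $V$ for the last time at a point $o$ of a boundary curve $b$, and then stays in the closure $X$ of a component of $S\setminus\overline V$. Lemma \ref{closing} gives simple loops $\gamma_n$ at $o$ in $X$.

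Put the puncture in $V$ and join it to $o$ by a short segment. Choose the lift $z_0$ so that the lifted segment ends on the lift of $\sigma$ going to $x$. Then the $\gamma_n$ define elements $g_n\in G$ tending to $x$ conically.

Up to homeomorphisms of $X$ fixing $\partial X$ pointwise, there are only finitely many classes of simple loops at $o$. After passing to a subsequence we therefore have
$$
g_n=\psi_ng_1\psi_n^{-1}\quad\text{in }\Mod(\dot S),
$$
where $\psi_n$ is supported in $X$. In the four-holed sphere $V\setminus\{\hat z_0\}$, let $c$ be the curve surrounding $b$, the segment and the puncture, and let $e$ be a curve crossing $c$. Every $g_n$ fixes $c$, and every $\psi_n$ fixes both $c$ and $e$. By \eqref{fix}, the numbers $\|g_n\|_c\le2\|\psi_n\|_c+\|g_1\|_c$ are bounded.
\end{proof}

\section{Main Theorem}

For $x\in\B$ put $Q(x)=Q_{\lambda_x}$, which is defined by Lemma \ref{inside}.

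\begin{thm}\label{main}
Let $x\in\partial U$.
\begin{itemize}
\item[(1)] If $x\in\B$, then $\varphi\circ r(p,z)\to Q(x)$ as $z\to x$, uniformly in $p\in T(S)$.
\item[(2)] If $x\notin\B$, then $\varphi\circ r$ has no limit at $(\phi,x)$ for any $\phi\in\overline{T(S)}$. Moreover, for no $p\in T(S)$ does $\varphi\circ r(p,\cdot)$ have a limit along a path ending at $x$.
\end{itemize}
\end{thm}

\subsection{Convergence}
The first lemma is a criterion for convergence. The second relates it to position in the fiber.

\begin{lem}\label{key}
Let $x\in\B$ and let $Z$ be the support of $\lambda_x$. Let $q_m\in T(\dot S)$, and suppose that $[a(q_m)]$ has a fixed point $x_m$ with $x_m\to x$. Then $\pi_Z(q_m)\to\lambda_x$ and $q_m\to Q(x)$.
\end{lem}

\begin{proof}
Orient $a(q_m)$ so that $\kappa(a(q_m))=x_m$. Since $\R$ is compact and $\kappa^{-1}(x)=\{\sigma_x\}$, we have $a(q_m)\to\sigma_x$.

Let $\mu$ be a Hausdorff limit of the $P(q_m)$, in the fixed hyperbolic metric of $\dot S$. As $P(q_m)$ is disjoint from $a(q_m)$, the lamination $\mu$ does not cross $\sigma_x$. Hence it does not cross $\lambda_x$. On the other hand every pants decomposition meets $\lambda_x$, and so $\mu$ does too. Thus $\mu$ contains a leaf of $\lambda_x$, and by minimality all of $\lambda_x$. Now apply Theorem \ref{ends} and \eqref{rigid}.
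\end{proof}

\begin{lem}\label{position}
Let $(p_m,\zeta_m)\in F(S)$ converge to $(\phi,\zeta)$ with $\zeta\in\Lambda_\phi$, and put $q_m=\varphi(p_m,\zeta_m)$. Then $[a(q_m)]$ has a fixed point $x_m$ such that $\iota_{p_m}(x_m)\to\zeta$.
\end{lem}

\begin{proof}
Put $\gamma_m=\rho_{p_m}([a(q_m)])$. Outside the cusp neighborhood bounded by the horocycle of length one, $a(q_m)$ has bounded length in $q_m$, because it lies in a pair of pants with bounded boundary lengths. By the Schwarz lemma, this part of the arc has bounded length, and the cusp neighborhood has bounded diameter, in the hyperbolic metric of the closed surface $p_m$. So $\gamma_m$ moves $\zeta_m$ a bounded hyperbolic distance in $\Omega_{p_m}$.

Loxodromic fixed points are dense in $\Lambda_\phi$ and move continuously. Hence the Euclidean distance from $\zeta_m$ to $\Lambda_{p_m}$ tends to zero, and Koebe's theorem gives $\gamma_m\zeta_m\to\zeta$.

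No subsequence of $\gamma_m$ tends to the identity. Indeed, $w^{p_m}\to w^\phi$ locally uniformly and $-i$ is an isolated point of its $G$-orbit, so $\gamma_m(\infty)$ stays away from $\infty$. Every subsequence therefore has a further subsequence of one of two kinds.
\begin{itemize}
\item[(a)] The $\gamma_m$ converge to a nontrivial M\"obius transformation. It fixes $\zeta$.
\item[(b)] The $\gamma_m$ converge to a constant $\xi^+$, locally uniformly off a point $\xi^-$. Here $\xi^\pm$ are limits of fixed points of $\gamma_m$, and $\zeta\in\{\xi^+,\xi^-\}$.
\end{itemize}
In both cases a fixed point of $\gamma_m$ tends to $\zeta$. The fixed points of $\gamma_m$ are the images under $\iota_{p_m}$ of those of $[a(q_m)]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $z_m\to x$, let $p_m\in T(S)$ be arbitrary, and put $q_m=\varphi\circ r(p_m,z_m)$. We must show that $q_m\to Q(x)$.

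The map $\varphi\circ r$ is continuous, and Jenkins--Strebel differentials are dense \cite{dh}. After an arbitrarily small perturbation of each $(p_m,z_m)$, we may therefore assume two things. First, $p_m$ lies on a Teichm\"uller ray $p_m(t)$ from $p_0$ whose contracted foliation has closed leaves. Second, $\pi(z_m)$ lies on a regular closed leaf.

A Teichm\"uller map remains one when a point and its image are removed. So
$$
q_m(t)=\varphi\circ r(p_m(t),z_m),\qquad t\ge0,
$$
is a Teichm\"uller ray in $T(\dot S)$ passing through $q_m$. We examine its two ends.

At $t=0$, the map $h_{p_0}$ is a M\"obius transformation with boundary values $\iota_{p_0}$. Lemma \ref{position}, for the constant sequence $p_0$, shows that a fixed point of $[a(q_m(0))]$ tends to $x$.

As $t\to\infty$, the moduli of the flat cylinders on the two sides of the leaf through $\pi(z_m)$ tend to infinity. Choose $t_m$, beyond the time of $q_m$, so large that both core curves belong to $P(q_m(t_m))$. Then $a(q_m(t_m))$ is the arc given by that leaf. The fixed points of $[a(q_m(t_m))]$ are the endpoints of the lifted leaf through $z_m$.

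The holomorphic quadratic differentials of norm one on $S$ form a compact set. Their flat metrics on $U$ are therefore uniformly quasi-isometric to the hyperbolic metric. So the lifted leaves are uniform quasi-geodesics. As they pass through $z_m\to x$, one of their endpoints tends to $x$.

By Lemma \ref{key}, both $\pi_Z(q_m(0))$ and $\pi_Z(q_m(t_m))$ tend to $\lambda_x$. By Theorem \ref{shadow}, $\pi_Z(q_m)$ lies within bounded distance of a geodesic of $\mathcal C(Z)$ joining them. Hence $\pi_Z(q_m)\to\lambda_x$, and \eqref{rigid} gives $q_m\to Q(x)$.
\end{proof}

\subsection{Divergence}
Fix $x\notin\B$, and let $c$ and $g_n$ be as in Lemma \ref{outside}. The coset $E$ in the next lemma is needed only in \S5.

\begin{lem}\label{diverge}
Let $q_n\in T(\dot S)$ converge in $\overline{T(\dot S)}$. Let $E\subset G$ be empty or a left coset of a subgroup of infinite index. Then there is no point $Q$ such that $g_ngq_n\to Q$ for all $g\in G\setminus E$.
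\end{lem}

\begin{proof}
Suppose that there is, and put $Q_*=\lim q_n$ and $C=\sup_n\|g_n\|_c$. The elements $g$ with $\ell_{N(Q_*)}(g^{-1}c)=0$ form finitely many cosets of the stabilizer of $c$ in $G$, which has infinite index. A group is not a finite union of cosets of subgroups of infinite index \cite{neumann}. So we can choose $g\notin E$ with $\ell_{N(Q_*)}(g^{-1}c)>0$.

By Theorem \ref{length}, $M_{g^{-1}c}(q_n)$ is bounded. By \eqref{tri}, there is $C'$ such that
$$
M_c(gq_n)\le C',\qquad M_c(g_ngq_n)\le C'+C .
$$
Theorem \ref{length} now gives $\ell_{N(Q)}(c)>0$.

Let $k=T_cT_{c'}^{-1}\in G$ push the puncture around a simple loop parallel to $c$. It fixes $c$, and $\|k^j\|_c\to\infty$ because of the annular projection. We have
$$
M_c(g_nk^jgq_n)\ \ge\ D_c(k^jgq_n,q_0)-C\ \ge\ \|k^j\|_c-D_c(gq_n,q_0)-C\ \ge\ \|k^j\|_c-C'-C .
$$
The elements $k^jg$ and $k^{j+1}g$ cannot both lie in $E$, for then $kE=E$ and so $g\in E$. Hence $g_nk^jgq_n\to Q$ for arbitrarily large $j$. Taking $n=n(j)$ large for each such $j$, we obtain a sequence that tends to $Q$ and along which $M_c\to\infty$. By Theorem \ref{length}, $\ell_{N(Q)}(c)=0$, a contradiction.
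\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Suppose that $\varphi\circ r$ has the limit $Q$ at $(\phi,x)$. Choose $p_n\to\phi$ such that $q_n=\varphi\circ r(p_n,z_0)$ converges. By \eqref{equiv},
$$
g_ngq_n=\varphi\circ r(p_n,g_ngz_0)\to Q\qquad\text{for all }g\in G .
$$
This contradicts Lemma \ref{diverge}.

Suppose that $\varphi\circ r(p,\cdot)$ tends to $Q$ along a path ending at $x$. Let $f:U\to\Omega_p$ be conformal. Then $\varphi(p,f(\cdot))$ is a bounded holomorphic map, and it tends to $Q$ along a path ending at $x'=f^{-1}h_p(x)$. By Lindel\"of's theorem it has the nontangential limit $Q$ at $x'$. The quasiconformal map $f^{-1}h_p$ is a hyperbolic quasi-isometry, so it preserves nontangential approach. Hence $\varphi\circ r(p,g_ngz_0)\to Q$ for all $g\in G$. This contradicts Lemma \ref{diverge} for the constant sequence $q_n=\varphi\circ r(p,z_0)$.
\end{proof}

\subsection{The size of $\B\setminus\A$}\label{size}
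A pair of pants in $S$ has at least two distinct boundary geodesics. So $x\in\B$ whenever $\D(x)$ has at most one member. In particular $\A\subset\B$.

If $\D(x)$ is nonempty, it contains a nonseparating geodesic $\alpha$. Thus $\partial U\setminus\A$ is the countable union of the limit sets of the subgroups $\pi_1(S\setminus\alpha)\subset G$ and their conjugates, for $\alpha$ nonseparating. These groups are convex cocompact. By ergodicity \cite{sullivan}, almost every point of such a limit set, for the Hausdorff measure in its dimension, has $\D(x)=\{\alpha\}$. Hence $\B\setminus\A$ has the same Hausdorff dimension as $\partial U\setminus\A$. It is dense because it is nonempty and $G$-invariant.

\section{Extendibility of the Bers isomorphism}

\begin{thm}\label{second}
Let $\phi\in\overline{T(S)}$ and $\zeta\in\Lambda_\phi$.
\begin{itemize}
\item[(1)] If $\varphi$ has a limit at $(\phi,\zeta)$, then $\iota_\phi^{-1}(\zeta)\subset\B$.
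\item[(2)] The converse holds if $\phi$ lies in $T(S)$ or is totally degenerate.
\item[(3)] For every $\phi$, the limit exists if $\zeta=\iota_\phi(x)$ and a ray to $x$ is dense in the unit tangent bundle of $S$.
\end{itemize}
In {\rm(2)} and {\rm(3)} the limit is $Q(x)$, where $\zeta=\iota_\phi(x)$.
\end{thm}

\begin{proof}
(1) Suppose that $\varphi$ has the limit $Q$ at $(\phi,\zeta)$, and that $\zeta=\iota_\phi(x)$ with $x\notin\B$. Take $g_n$ from Lemma \ref{outside}. For $z\in L$ we have $\rho_\phi(g_n)w^\phi(z)=w^\phi(g_nz)\to\zeta$. So along a subsequence, $\rho_\phi(g_n)\to\zeta$ off a single point $\xi$.

Choose $(p_n,\zeta_n)\in F(S)$ converging to some $(\phi,\zeta_*)$, such that $q_n=\varphi(p_n,\zeta_n)$ converges. The set $E=\{g\mid\rho_\phi(g)\zeta_*=\xi\}$ is empty or a left coset of the stabilizer of $\zeta_*$, which has infinite index.

Enumerate $G$. Replace $(p_n,\zeta_n)$ by a subsequence converging so fast that $\rho_{p_n}(g_ng)\zeta_n$ is within spherical distance $1/n$ of $\rho_\phi(g_ng)\zeta_*$ for the first $n$ elements $g$. Then $\rho_{p_n}(g_ng)\zeta_n\to\zeta$ for all $g\notin E$. By \eqref{equiv}, $g_ngq_n\to Q$ for all $g\notin E$. This contradicts Lemma \ref{diverge}.

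(2) Assume that $\iota_\phi^{-1}(\zeta)\subset\B$. We first show that $Q$ is constant on this set. By Theorem \ref{ct}(1), it suffices to treat the two endpoints $x,y$ of a lifted leaf of an ending lamination. That leaf is a limit of axes of simple elements $[a_m]$. Choose $q_m$ with $a(q_m)=a_m$, by making the boundary of the punctured annulus around $a_m$ short. By Lemma \ref{key}, $q_m$ tends to both $Q(x)$ and $Q(y)$, so they are equal.

Now let $(p_m,\zeta_m)\in F(S)$ tend to $(\phi,\zeta)$. We claim that $\iota_{p_m}\to\iota_\phi$ uniformly. For $\phi\in T(S)$ this is the continuous dependence of quasiconformal maps on their dilatations.

For totally degenerate $\phi$, by Theorem \ref{ct}(2) we need only check that the convergence is strong. Suppose that $\rho_{p_m}(\gamma_m)\to\gamma$ along a subsequence, with $\gamma_m\in G$. Since $w^\phi(L)$ is open and dense, there is $z\in L$ with $\gamma w^\phi(z)\in w^\phi(L)$. As $w^{p_m}(\gamma_mz)$ tends to this point, $\gamma_mz$ stays in a compact subset of $L$. So $\gamma_m$ takes finitely many values and $\gamma\in\rho_\phi(G)$. This proves the claim.

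By the claim, the points $x_m$ of Lemma \ref{position} accumulate only on $\iota_\phi^{-1}(\zeta)$. Applying Lemma \ref{key} to subsequences, we see that $\varphi(p_m,\zeta_m)$ tends to the common value of $Q$ on this set.

(3) Here $x\in\A\subset\B$. Let $(p_m,\zeta_m)\in F(S)$ tend to $(\phi,\zeta)$, and take $x_m$ from Lemma \ref{position}. By Lemma \ref{key} it suffices to show that $x_m\to x$. Otherwise we may pass to a subsequence such that $x_m\to y\ne x$ and the graphs of the $\iota_{p_m}$ converge, in the Hausdorff topology, to a set $\mathcal G\subset\partial U\times\hat{\mathbb C}$. The set
$$
\{(u,v)\in\partial U\times\partial U\mid(u,\iota_\phi(v))\in\mathcal G\}
$$
is closed and $G$-invariant. It contains $(y,x)$, whose orbit is dense by the hypothesis on $x$. Hence $\mathcal G\supset\partial U\times\Lambda_\phi$.

It follows that, along any further subsequence, for each $\xi\in\Lambda_\phi$ and each integer $n\ge1$, the open set
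$$
\{u\in\partial U\mid|\iota_{p_m}(u)-\xi|<1/n\text{ for some }m\ge n\}
$$
is dense. Apply Baire's theorem with two distinct points $\xi$. For a residual set of $u$, the sequence $\iota_{p_m}(u)$ accumulates at both points. This contradicts Theorem \ref{ct}(3).
\end{proof}

\end{document}
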